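\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\M}{\mathbb{M}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{On the collapse of hypergraph indiscernibles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chernikov, Palac\'in and Takeuchi showed that a theory is $n$-dependent exactly
when indiscernibles indexed by the ordered random $(n+1)$-hypergraph, or by its
partite version, do not see the edges. In this note we give a short proof of
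their theorem that uses only compactness, ultrafilters and the classical Ramsey
theorem. The appeal to structural Ramsey theory is replaced by a direct
construction from two ultrafilters on $\omega^{n+1}$ which are distinct, but
become equal when any one coordinate is forgotten.
\end{abstract}

\section{Introduction}

Shelah \cite{Sh14,Sh17} extended the class of dependent theories to the
hierarchy of \emph{$n$-dependent} theories, in which no formula encodes
arbitrary $(n+1)$-ary relations. Scow \cite{Scow} characterized dependence by
the collapse of ordered random graph indiscernibles. Chernikov, Palac\'in and
Takeuchi \cite[Theorem 5.4]{CPT} obtained the corresponding characterization for
every $n$, both for hypergraphs and for partite hypergraphs. That theorem is the
subject of this note. (Their other characterization, by counting types, is
neither used nor reproved here.)

The hard direction is to produce an indiscernible that does not collapse. In
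\cite{CPT} one starts from the theorem of Ne\v{s}et\v{r}il--R\"odl \cite{NR77}
and Abramson--Harrington \cite{AH} that finite ordered hypergraphs form a Ramsey
class. This is transferred to partite hypergraphs and their hereditary closure,
a partite indiscernible is extracted, and a second extraction turns it into a
non-partite one. Portillo \cite{Por} gave another proof, which corrects a
mistake in the original version and works in continuous logic. A collapse
theorem for more general index structures is in \cite{MPT}. All the proofs known
to us take the Ramsey property as an input. For hypergraphs, this property is in
turn obtained by the partite construction, by the argument of \cite{AH}, or from
Ramsey theorems for parameter words or trees, as in \cite{Trees}; see
\cite[Section 2.3]{HK} for a survey. Our aim is a proof that needs none of these
tools. It involves no induction on the arity, and a single indiscernible serves
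both the partite and the non-partite case.

In Section \ref{sec:dep} we recall $n$-dependence. In Section \ref{sec:ind},
which contains the simplification, we construct hypergraph indiscernibles. We
take a product of ultrafilters with one factor for each potential edge, arranged
so that switching an edge on or off leaves unchanged the type of every set of
vertices not containing that edge. Ramsey's theorem does the rest.

Several older ideas enter this construction. Ne\v{s}et\v{r}il and R\"odl
\cite{NR78} used product representations of graphs to prove the induced Ramsey
theorem. Making colors depend only on a projection, and treating the projection
by Ramsey's theorem, is also the plan of the partite construction. Finding in
each factor of a product two points that certain colorings cannot tell apart is
the device of Shelah's proof of the Hales--Jewett theorem \cite{Sh88}. The count
in Lemma \ref{lem:two} is the usual reason why $n$-ary theories are
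$n$-dependent \cite[Example 2.2]{CPT}. We have not seen them combined as they
are here, though we have not compared the underlying finite combinatorics with
that of \cite{AH}.

In Section \ref{sec:collapse} we prove the theorem. For the easy direction we
keep the idea of changing one edge at a time from \cite{Scow} and
\cite[Section 5.2]{CPT}; see also \cite[Section 3]{CH}. Finally, in Section
\ref{sec:one} we check that our tools also suffice for the application made in
\cite{CPT}, Shelah's reduction to one variable.

\section{$n$-dependence}\label{sec:dep}

We fix $n\geq 1$ and work in a monster model $\M$ of a complete theory $T$. (For
an incomplete theory, apply the results to each completion.) Variables may be
finite tuples.

\begin{definition}
A formula $\varphi(z_0;z_1,\ldots,z_n)$ has $\IP_n$ if there are tuples $c^j_i$
($1\leq j\leq n$, $i\in\omega$) such that every $s\subseteq\omega^n$ equals
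$\{(i_1,\ldots,i_n):\ \models\varphi(b_s;c^1_{i_1},\ldots,c^n_{i_n})\}$ for some
$b_s$. The theory $T$ is \emph{$n$-dependent} if no formula has $\IP_n$.
\end{definition}

Say that $\varphi(z_0,\ldots,z_{k-1})$ \emph{encodes} $H\subseteq\omega^k$ if
there are tuples $c^j_i$ ($j<k$, $i\in\omega$) with
\[
\models\varphi(c^0_{i_0},\ldots,c^{k-1}_{i_{k-1}})
\iff (i_0,\ldots,i_{k-1})\in H .
\]

\begin{remark}\label{rem:encode}
A formula $\varphi(z_0;z_1,\ldots,z_n)$ has $\IP_n$ if and only if it encodes
every $H\subseteq\omega^{n+1}$. From left to right, let $c^0_i=b_s$, where $s$
is the fiber of $H$ over $i$. From right to left, encode an $H$ whose fibers run
through all finite subsets of $\omega^n$, and use compactness.
\end{remark}

\section{Generalized indiscernibles}\label{sec:ind}

\subsection{Hypergraphs and indiscernibles}

Fix $k\geq 1$ and write $[V]^k$ for the set of $k$-element subsets of $V$. A
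\emph{hypergraph} is a pair $(V,S)$, where $V$ is a linearly ordered set and
$S\subseteq[V]^k$ is the set of edges. A \emph{partite hypergraph} carries in
addition a partition $P_0<\ldots<P_{k-1}$ of $V$ into possibly empty parts, such
that each edge meets each part. Embeddings preserve the order, edges, non-edges
and, if present, the parts.

Let $G_k$ and $G_{k,p}$ be the Fra\"iss\'e limits of the finite hypergraphs and
of the finite partite hypergraphs. We only use that they are countable and
universal: every countable hypergraph embeds into $G_k$, and every countable
partite hypergraph embeds into $G_{k,p}$.

Let $G$ be one of these two structures. We consider families $(a_g)_{g\in G}$ of
finite tuples from $\M$, all of one length (in the partite case, of one length
in each part). For finite $A\subseteq G$, let $a_A$ list the tuples $a_g$,
$g\in A$, in increasing order of $g$. We use the same notation for variables,
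and write $\theta(a_A)$ only when the lengths match.

\begin{definition}
\begin{enumerate}
\item A family $(a_g)_{g\in G}$ is a \emph{$G$-indiscernible} if $a_A$ and
$a_{A'}$ have the same type whenever $A\cong A'$ are finite substructures of
$G$.
\item It \emph{collapses} if this holds whenever $A$ and $A'$ are isomorphic
after the edges are forgotten. For $G_k$ this means that it is
order-indiscernible. For $G_{k,p}$ it means that it is $L_\op$-indiscernible,
where $L_\op=\{<,P_0,\ldots,P_{k-1}\}$.
\item A family $(b_g)_{g\in G}$ is \emph{based on} $(a_g)_{g\in G}$ if, for each
finite $A\subseteq G$, the tuple $b_A$ satisfies every formula that holds of
$a_{A'}$ for all $A'\cong A$.
\end{enumerate}
\end{definition}

\subsection{Existence of hypergraph indiscernibles}

Call a subset of $\omega^k$ a \emph{cylinder} if there is a coordinate on which
membership in it does not depend.

\begin{lemma}\label{lem:two}
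There are a set $Q\subseteq\omega^k$ and ultrafilters $\U_0,\U_1$ on $\omega^k$
such that $Q\notin\U_0$, $Q\in\U_1$, and $\U_0,\U_1$ contain the same cylinders.
\end{lemma}

\begin{proof}
The \emph{$m$-patterns} of $X\subseteq\omega^k$ are the sets
\[
\{s\in\{0,\ldots,m-1\}^k : s+(u,\ldots,u)\in X\},\qquad u\in\omega .
\]
By filling disjoint cubes along the diagonal, choose $Q$ having all $2^{m^k}$
possible $m$-patterns, for every $m$. A cylinder has at most $2^{m^{k-1}}$
$m$-patterns, so a Boolean combination of $t$ cylinders has at most
$2^{tm^{k-1}}$. Taking $m>t$, we see that $Q$ is not in the Boolean algebra
$\calB$ generated by the cylinders.

If $B_0,B_1\in\calB$ satisfy $B_0\supseteq Q^c$ and $B_1\supseteq Q$, then
$B_0\cap B_1\neq\emptyset$, since otherwise $Q=B_1$. Both kinds of sets are
closed under finite intersections, so some ultrafilter $\calD$ of $\calB$
contains them all. No member of $\calD$ is disjoint from $Q^c$ or from $Q$, as
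its complement would then be in $\calD$. Hence $\calD\cup\{Q^c\}$ and
$\calD\cup\{Q\}$ extend to ultrafilters $\U_0$ and $\U_1$ on $\omega^k$, and
$\U_0\cap\calB=\calD=\U_1\cap\calB$.
\end{proof}

\begin{lemma}\label{lem:types}
Let $(a_g)_{g\in G_k}$ be a family and $V$ a finite linearly ordered set. There
are complete types $q_S(x_V)$, one for each $S\subseteq[V]^k$, such that:
\begin{enumerate}
\item[(a)] each formula in $q_S$ holds of $a_A$ for some copy $A\subseteq G_k$
of $(V,S)$;
\item[(b)] for each $J\subseteq V$, the restriction of $q_S$ to $x_J$ depends
only on $S\cap[J]^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $Q,\U_0,\U_1$ from Lemma \ref{lem:two}. A \emph{labeling} $y$ is a choice
of $y_e\in\omega^k$ for each $e\in[V]^k$. We index the $k$ entries of $y_e$ by
the elements of $e$ in increasing order, and write them as $y_e(v)$, $v\in e$.
For $v\in V$, collect the entries that belong to $v$:
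\[
y[v]=\bigl(v,\ (y_e(v))_{e\ni v}\bigr).
\]
Let $X$ be the countable set of all these pairs, as $y$ and $v$ vary. Order it
by the first component, breaking ties arbitrarily. Let its edges be the sets
$\{y[v]:v\in e\}$ with $y_e\in Q$. Since the set $\{y[v]:v\in e\}$ determines
both $e$ and $y_e$, it is a non-edge whenever $y_e\notin Q$. By universality we
may assume that $X\subseteq G_k$. So for every labeling $y$,
\begin{equation}\label{eq:copy}
y[V]=\{y[v]:v\in V\}\quad\text{is a copy of}\quad(V,\{e:y_e\in Q\}).
\end{equation}

List $[V]^k$ as $e_1,\ldots,e_l$. Put $S(e)=1$ if $e\in S$ and $S(e)=0$
otherwise. As usual, $(\U w)\,P(w)$ means that $\{w:P(w)\}\in\U$. Define
\begin{equation}\label{eq:type}
\theta(x_V)\in q_S\iff
(\U_{S(e_1)}\,y_{e_1})\cdots(\U_{S(e_l)}\,y_{e_l})\ \models\theta(a_{y[V]}).
\end{equation}
This string of quantifiers defines an ultrafilter on the set of labelings, so
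$q_S$ is a complete type. For almost all $y$ in the sense of this ultrafilter we
have $\{e:y_e\in Q\}=S$, so (a) follows from \eqref{eq:copy}.

For (b), let $\theta$ involve only $x_J$ and let $e\not\subseteq J$. It is
enough to show that the right side of \eqref{eq:type} is unaffected by changing
$S(e)$. Pick $v\in e\setminus J$. The entry $y_e(v)$ occurs only in $y[v]$, so
the truth of $\theta(a_{y[V]})$ does not depend on it. This remains so after
applying the quantifiers to the right of the one on $y_e$. Hence, for any fixed
values of the variables quantified to its left, the quantifier on $y_e$ is
applied to a cylinder. On cylinders $\U_0$ and $\U_1$ agree.
\end{proof}

It remains to remove the dependence on the position of $J$ inside $V$.

\begin{proposition}\label{prop:exist}
For every family $(a_g)_{g\in G_k}$ there is a $G_k$-indiscernible based on it.
\end{proposition}

\begin{proof}
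Fix a finite $B\subseteq G_k$ and a finite set of formulas $\Delta$. By
compactness it suffices to find $(b_g)_{g\in B}$ such that, for all
$\theta\in\Delta$ and $A\subseteq B$:
\begin{enumerate}
\item[(i)] $\models\theta(b_A)$ if $\models\theta(a_{A'})$ for all copies
$A'\subseteq G_k$ of $A$;
\item[(ii)] $\models\theta(b_A)\leftrightarrow\theta(b_{A'})$ for all copies
$A'\subseteq B$ of $A$.
\end{enumerate}
Apply Lemma \ref{lem:types} to a large finite $V$. For $J\subseteq V$ and
$A\subseteq B$ of equal size, let $S_{A,J}\subseteq[J]^k$ be the unique edge set
with $(J,S_{A,J})\cong A$. Give $J$ the color
\[
\chi(J)=\{(\theta,A):\ \theta\in\Delta,\ A\subseteq B,\ |A|=|J|,\
\theta(x_J)\in q_{S_{A,J}}\}.
\]
There are at most $2^{|\Delta|2^{|B|}}$ colors, whatever $V$ is. So if $V$ was
large enough, Ramsey's theorem, applied to each size up to $|B|$, gives
$W\subseteq V$ with $|W|=|B|$ such that subsets of $W$ of equal size have equal
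color.

Identify $W$ with $B$ by the increasing bijection, and let $S\subseteq[V]^k$ be
the edge set of $B$. Let $(b_v)_{v\in V}$ realize $q_S$. Then (i) follows from
(a). By (b), for $\theta\in\Delta$ and isomorphic $A,A'\subseteq B$ we have
\[
\models\theta(b_{A'})\iff\theta(x_{A'})\in q_{S_{A,A'}}
\iff(\theta,A)\in\chi(A').
\]
This applies in particular to $A'=A$. As $\chi(A')=\chi(A)$, we get (ii).
\end{proof}

\begin{remark}
By \cite{Scow}, Proposition \ref{prop:exist} for all $T$ is equivalent to the
Ramsey property of finite ordered $k$-uniform hypergraphs. So the argument above
also proves this case of the theorem of \cite{NR77,AH}. We do not need the
equivalence.
\end{remark}

\section{$\IP_n$ and the collapse of indiscernibles}\label{sec:collapse}

\begin{theorem}[{\cite[Theorem 5.4]{CPT}}]\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item $T$ is $n$-dependent;
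\item every $G_{n+1,p}$-indiscernible is $L_\op$-indiscernible;
\item every $G_{n+1}$-indiscernible is order-indiscernible.
\end{enumerate}
\end{theorem}

Both implications from (1) come from the next lemma.

\begin{lemma}\label{lem:blowup}
Let $G$ be $G_k$ or $G_{k,p}$. If some $G$-indiscernible $(a_g)_{g\in G}$ does
not collapse, then some formula encodes every $H\subseteq\omega^k$.
\end{lemma}

\begin{proof}
If $G=G_{k,p}$, all hypergraphs in this proof are partite. By assumption there
are a finite ordered set $V$ (with parts, in the partite case), edge sets
$S_0,S_1$ on $V$ and a formula $\theta(x_V)$ such that $\theta(a_A)$ fails for
the copies $A$ of $(V,S_0)$ and holds for the copies of $(V,S_1)$. By
universality and indiscernibility, every edge set on $V$ gives $\theta$ a truth
value in this way. Pass from $S_0$ to $S_1$ by adding or deleting one edge at a
time. At some step the value changes. So, negating $\theta$ if necessary, we may
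assume that $S_1=S_0\cup\{e\}$, where $e=\{v_0<\ldots<v_{k-1}\}\notin S_0$.

Let $H\subseteq\omega^k$. Order $V\times\omega$ lexicographically, with parts
inherited from $V$ if there are any. Take as edges all $k$-element sets that
project onto a member of $S_0$, and all sets $\{(v_j,i_j):j<k\}$ with
$(i_0,\ldots,i_{k-1})\in H$. Embed this hypergraph into $G$. For
$\bar\imath\in\omega^k$, the set
\[
A(\bar\imath)=\{(v_j,i_j):j<k\}\cup\bigl((V\setminus e)\times\{0\}\bigr)
\]
is a copy of $(V,S_1)$ if $\bar\imath\in H$, and of $(V,S_0)$ otherwise. Thus
$\models\theta(a_{A(\bar\imath)})$ if and only if $\bar\imath\in H$. So $\theta$
encodes $H$ when its variables are grouped as
$(x_{v_0}x_{V\setminus e},\,x_{v_1},\ldots,x_{v_{k-1}})$. Neither $\theta$ nor
the grouping depends on $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k=n+1$. If (2) or (3) fails, then so does (1), by Lemma \ref{lem:blowup}
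and Remark \ref{rem:encode}.

Conversely, let $\varphi$ have $\IP_n$. As $G_k$ is countable, Remark
\ref{rem:encode} gives tuples $c^j_g$ ($j\leq n$, $g\in G_k$) such that
$\varphi(c^0_{g_0},\ldots,c^n_{g_n})$ holds exactly when $\{g_0,\ldots,g_n\}$ is
an edge. Put $a_g=(c^0_g,\ldots,c^n_g)$ and
$\psi(x_0,\ldots,x_n)=\varphi(x^0_0,\ldots,x^n_n)$, where
$x_i=(x_i^0,\ldots,x_i^n)$. For $A\in[G_k]^k$, the formula $\psi(a_A)$ holds if
and only if $A$ is an edge. Proposition \ref{prop:exist} gives a
$G_k$-indiscernible $(b_g)_{g\in G_k}$ with the same property. It is not
order-indiscernible, so (3) fails.

Now forget the parts of $G_{k,p}$ and embed it into $G_k$. Isomorphic subsets of
$G_{k,p}$ remain isomorphic in $G_k$, so $(b_g)_{g\in G_{k,p}}$ is a
$G_{k,p}$-indiscernible. Among the sets with one point in each part there are
both edges and non-edges. These are $L_\op$-isomorphic, and $\psi$ separates
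them. So (2) fails as well.
\end{proof}

\section{Reduction to one variable}\label{sec:one}

The following application is due to Shelah \cite{Sh17}. We follow the strategy of
\cite[Section 6]{CPT}, with $G_n$ in place of $G_{n,p}$.

\begin{corollary}
If $T$ is not $n$-dependent, then some formula $\theta(x;z_1,\ldots,z_n)$ with
$|x|=1$ has $\IP_n$.
\end{corollary}

\begin{proof}
Call a finite tuple $b$ \emph{bad} if some family $(a_g)_{g\in G_n}$ is
$G_n$-indiscernible over $b$ and order-indiscernible over $\emptyset$, but not
order-indiscernible over $b$.

First we find a bad tuple. Let the tuples $c^j_i$ witness $\IP_n$ for $\varphi$.
Put $c_i=(c^1_i,\ldots,c^n_i)$ and
$\psi(x;x_1,\ldots,x_n)=\varphi(x;x_1^1,\ldots,x_n^n)$. Every assignment of
truth values to the formulas $\psi(x;c_A)$, $A\in[\omega]^n$, is consistent.
Ramsey's theorem and compactness give an order-indiscernible $(a_g)_{g\in G_n}$
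with the same property. Choose $b$ such that $\psi(b;a_A)$ holds exactly when
$A$ is an edge, and apply Proposition \ref{prop:exist} with $b$ named by
constants. The new family is based on the old one over $b$, so it keeps both
this equivalence and order-indiscernibility over $\emptyset$. Hence $b$ is bad.

Suppose that $(a_g)$ witnesses that $b'b''$ is bad. If $(a_g)$ is not
order-indiscernible over $b''$, then $b''$ is bad. Otherwise $(a_gb'')$
witnesses that $b'$ is bad. So some single element $b$ is bad, with witness
$(a_g)$, say.

Run the proof of Lemma \ref{lem:blowup} over $b$, with $k=n$. It gives a formula
$\theta(b;z_1,\ldots,z_n)$ and, for each $H\subseteq\omega^n$, an increasing map
$f_H:V\times\omega\to G_n$. The tuples encoding $H$ are read off from
$\bar a_H=(a_{f_H(u)})_{u\in V\times\omega}$ by a rule that does not depend on
$H$. By order-indiscernibility, some automorphism $\sigma_H$ of $\M$ sends
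$\bar a_H$ to $\bar a_\emptyset$. The elements $\sigma_H(b)$, together with the
tuples read off from $\bar a_\emptyset$, witness $\IP_n$ for
$\theta(x;z_1,\ldots,z_n)$.
\end{proof}

\end{document}
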